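\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vr}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\msc}{\mathscr{C}}
\newcommand{\msl}{\mathscr{L}}
\newcommand{\msn}{\mathscr{N}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the concentration of semi-classical states
for a nonlinear Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

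\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ding and Xu on the existence,
compactness, concentration and exponential decay of semi-classical ground
states for a Dirac-Klein-Gordon system with a subcritical self-coupling and a
small Yukawa coupling constant. The non-convex nonlocal term is not truncated.
We use instead that the energy is a minimum over the meson field. This gives
one inequality which, with Ekeland's principle, replaces the cut-off, the
linking theorem and the reduction to the positive spectral subspace.
Boundedness and decay of the solutions come from a single Neumann series.
No assumption on the gradient of the potential is needed.
\end{abstract}

\section{Introduction and main result}

This paper concerns standing waves of the system
\begin{equation}\label{evol}
\left\{
\begin{aligned}
&i\frac{\hbar}{c}\,\partial_t\psi+i\hbar\,\alpha\cdot\nabla\psi
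 -m_ec\,\beta\psi-\lm\phi\beta\psi=W(x)g(|\psi|)\psi,\\
&\frac{\hbar^2}{c^2}\,\partial_t^2\phi-\hbar^2\Delta\phi+M\phi
 =4\pi\lm\,\beta\psi\cdot\psi
\end{aligned}\right.
\end{equation}
on $\R\times\R^3$. It models a self-interacting Dirac field $\psi\in\C^4$ and
a meson field $\phi\in\R$, joined by a Yukawa interaction of strength $\lm$.
The constants $\hbar,c,m_e,M$ are positive,
$\alpha\cdot\nabla=\sum_{k=1}^3\alpha_k\partial_k$, and the Dirac matrices
$\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute, and have square
$I$. For $u,v\in\C^4$ we write $u\cdot v=\Re\sum_ju_j\bar v_j$.

For $g=0$, the Cauchy problem goes back to Chadam \cite{Ch}. Stationary
solutions were found variationally by Esteban, Georgiev and S\'er\'e
\cite{EGS}, and solutions with prescribed $L^2$-norm, for a massless meson, by
Coti Zelati and Nolasco \cite{CN}.

Put $\vr=\hbar$ and $a=m_ec$. A standing wave
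$\psi=e^{-ic\omega t/\hbar}\varphi(x)$, $\phi=\phi(x)$ solves
\begin{equation}\label{D}
\left\{
\begin{aligned}
&i\vr\,\alpha\cdot\nabla\varphi-a\beta\varphi+\omega\varphi
 -\lm\phi\beta\varphi=W(x)g(|\varphi|)\varphi,\\
&-\vr^2\Delta\phi+M\phi=4\pi\lm\,\beta\varphi\cdot\varphi .
\end{aligned}\right.
\end{equation}
With $G(s)=\int_0^sg(t)t\,dt$, the hypotheses are those of Ding and Xu
\cite{DX}:
\begin{itemize}
\item[$(P_0)$] $W$ is continuous and bounded, $b:=\inf W>0$, and
$\limsup_{|x|\to\infty}W(x)<m:=\max W$;
\item[$(G_1)$] $g(0)=0$, $g$ is $C^1$ with $g'>0$ on $(0,\infty)$, and
$g(s)\le c_1(1+s^{p-2})$ for some $p\in(2,3)$ and $c_1>0$;
\item[$(G_2)$] $c_0s^\sigma\le G(s)\le\frac1\theta g(s)s^2$ on $(0,\infty)$,
for some $\sigma,\theta>2$ and $c_0>0$.
\end{itemize}
Let $\msc=\{x:W(x)=m\}$. A \emph{ground state} is a nontrivial weak solution
in $H^{1/2}\times H^1$ whose energy (see \eqref{energy}) is least among all
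such solutions. We prove the following form of \cite[Theorem 1.1]{DX}.

\begin{Thm}\label{main}
Let $\omega\in(-a,a)$ and let $(P_0)$, $(G_1)$, $(G_2)$ hold. There is
$\lm_0>0$ such that the following is true for each $\lm\in(0,\lm_0]$.
\begin{enumerate}
\item For all small $\vr>0$, \eqref{D} has a ground state, and every ground
state lies in $\bigcap_{2\le q<\infty}W^{1,q}(\R^3,\C^4)\times C^2(\R^3,\R)$.
\item For all small $\vr>0$, the ground states form a compact subset of
$H^1(\R^3,\C^4)\times H^1(\R^3,\R)$.
\item Let $(\varphi_\vr,\phi_\vr)$ be any ground state and $x_\vr$ any maximum
point of $|\varphi_\vr|$.
\begin{itemize}
\item[$(i)$] $\dist(x_\vr,\msc)\to0$ as $\vr\to0$. Every sequence $\vr_n\to0$
has a subsequence along which
$\big(\varphi_\vr(\vr x+x_\vr),\phi_\vr(\vr x+x_\vr)\big)$ converges in
$H^1\times H^1$ to a ground state of
\begin{equation}\label{limit}
\left\{
\begin{aligned}
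&i\alpha\cdot\nabla u-a\beta u+\omega u-\lm V\beta u=m\,g(|u|)u,\\
&-\Delta V+MV=4\pi\lm\,\beta u\cdot u .
\end{aligned}\right.
\end{equation}
\item[$(ii)$] If $0<\delta<\sqrt{a^2-\omega^2}$, there is $C>0$ such that
$|\varphi_\vr(x)|\le Ce^{-\delta|x-x_\vr|/\vr}$ for all $x$ and all small
$\vr$.
\end{itemize}
\end{enumerate}
\end{Thm}

In \cite{DX}, part 3 is obtained under the further assumption that $\nabla W$
is bounded. The convergence there is also proved along subsequences. For an
arbitrary family of ground states this cannot be avoided, because
$\varphi_\vr$ may be multiplied by any constant phase.

The substitution $u(x)=\varphi(\vr x)$, $V(x)=\phi(\vr x)$ turns \eqref{D} into
\begin{equation}\label{DP}
\left\{
\begin{aligned}
&i\alpha\cdot\nabla u-a\beta u+\omega u-\lm V\beta u=P(x)g(|u|)u,\\
&-\Delta V+MV=4\pi\lm\,\beta u\cdot u
\end{aligned}\right.
\end{equation}
with $P(x)=W_\vr(x):=W(\vr x)$, and it multiplies all energies by the same
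factor. We study \eqref{DP} for all measurable $P$ with $b\le P\le m$ at once.
This covers \eqref{limit} too.

Concentration is proved by comparing least energy levels, as was done for
Schr\"odinger equations by Rabinowitz \cite{Ra} and Wang \cite{Wa} and for
Dirac equations by Ding \cite{Di}. The obstacle here is that the energy is
strongly indefinite and its nonlocal part is not convex. In \cite{DX} that part
is cut off for large $\|u\|$, and Cerami sequences are bounded for both the
original and the truncated functional. A generalized linking theorem solves the
limit problem, and estimates on second derivatives allow a reduction to the
positive spectral subspace in the manner of Ackermann \cite{Ac}. Regularity and
decay then need a bootstrap, Kato's inequality, a sub-solution estimate and the
maximum principle. The later work of Ding, Yu and Dong \cite{DYD} on this
system also relies on a cut-off.

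We use none of these steps. The proof rests on two observations.
\begin{itemize}
\item The energy of $u$ is a \emph{minimum} over the meson field, so freezing
the field bounds it from above. On the Nehari-Pankov set the field is
controlled by the energy alone. It follows in a few lines that a point of this
set with low energy is the unique global maximum of the untruncated functional
on its half-space (Lemma \ref{key}).
\item Outside a bounded set on which the solution is bounded, the integral form
of the Dirac equation is a contraction both in $L^p$ and in an exponentially
weighted $L^\infty$. This gives boundedness and decay together
(Lemma \ref{decay}).
\end{itemize}

The Nehari-Pankov set comes from \cite{Pa}. The min-max over half-spaces, and
the uniqueness of the maximum for local nonlinearities, are due to Szulkin and
Weth \cite{SW}; see \cite{FP} for Dirac equations. Lemma \ref{key} extends their
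argument to \eqref{DP}. Related inequalities for indefinite Choquard equations
appear in \cite{QRT}, while in \cite{CN} uniqueness of the maximum is derived
from a Hessian estimate and the mountain pass theorem. Minimizing over the
field is familiar from Pekar's polaron model. We differentiate a maximum as
Danskin \cite{Da} does, exclude vanishing as Lions \cite{Li} does, and use a
weighted form of the regularity lifting of Chen and Li \cite{CL}.

Section \ref{S2} sets up the min-max level and proves the key inequality.
Section \ref{S3} treats compactness, the limit equation and regularity for a
general coefficient $P$. Section \ref{S4} specializes to $P=W_\vr$.

\section{The variational framework}\label{S2}

\subsection{The functional setting and notations}

We write $|\cdot|_q$ for the $L^q$-norm and $q'$ for the conjugate exponent.
Enlarging $p$ preserves $(G_1)$, so we assume $\frac{12}5\le p<3$ and put
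\[
r=\frac p{p-2}\in(3,6],\qquad\text{so that}\qquad\frac1r+\frac2p=1 .
\]
By $(G_2)$ we have $g>0$ and $\frac12g(0^+)\le\frac1\theta g(s)$ for $s>0$,
whence $g(0^+)=0$. Thus for every $\eta>0$ there is $C_\eta\ge1$ with
\begin{equation}\label{g}
m\,g(s)\le\eta+C_\eta s^{p-2}\qquad(s\ge0).
\end{equation}
Also $\sigma\le p$, and
\begin{equation}\label{Ghat}
\widehat G(s):=\tfrac12g(s)s^2-G(s)\ge\tfrac{\theta-2}{2\theta}\,g(s)s^2
\ge\tfrac{\theta-2}2\,c_0s^\sigma .
\end{equation}

Let $D=i\alpha\cdot\nabla-a\beta$ and $H=D+\omega$. Then $D^2=-\Delta+a^2$, and
the symbol of $H$ has the eigenvalues $\omega\pm\sqrt{|\xi|^2+a^2}$. We regard
$E=H^{1/2}(\R^3,\C^4)$ as a real Hilbert space with inner product
$\langle u,v\rangle=\int|H|^{1/2}u\cdot|H|^{1/2}v$ and norm $\|\cdot\|$. It is
the orthogonal sum $E^+\oplus E^-$ of the positive and negative spectral
subspaces of $H$, and $(a-|\omega|)|u|_2^2\le\|u\|^2$. The space $E$ embeds in
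$L^q$ for $2\le q\le3$, and compactly in $L^q_{loc}$ for $q<3$. Applying the
Sobolev inequality on each cube $\Omega_y=y+(0,1)^3$ and adding the squared
Gagliardo norms gives
\begin{equation}\label{cubes}
|u|_p^p\le C\|u\|^2\sup_{y\in\Z^3}|u|_{L^p(\Omega_y)}^{p-2}.
\end{equation}

On $H^1(\R^3,\R)\subset L^r$ we use the norm
$\|V\|_{H^1}^2=\int|\nabla V|^2+MV^2$. By H\"older's inequality,
\begin{equation}\label{tri}
\Big|\int V\,\beta v\cdot w\Big|\le|V|_r|v|_p|w|_p
\le C_0\|V\|_{H^1}\|v\|\,\|w\| .
\end{equation}
Let $\cP=\{P\in L^\infty(\R^3):b\le P\le m\}$. This set is translation
invariant and weak-$*$ sequentially compact. For $P\in\cP$, the weak solutions
of \eqref{DP} are the critical points of the energy
\begin{equation}\label{energy}
\cE_P(u,V)=\frac{\|u^+\|^2-\|u^-\|^2}2+\frac{\|V\|_{H^1}^2}{16\pi}
-\frac\lm2\int V\beta u\cdot u-\int PG(|u|).
\end{equation}
For fixed $u$ this is a strictly convex quadratic function of $V$. Its
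minimizer $V_u$ is the solution of the second equation in \eqref{DP}. By
\eqref{tri}, $u\mapsto V_u$ is a continuous quadratic map from $L^p$ to $H^1$.
Define $\Phi_P\in C^1(E,\R)$ by
\begin{equation}\label{Phi}
\Phi_P(u)=\min_V\cE_P(u,V)
=\frac{\|u^+\|^2-\|u^-\|^2}2-\frac{\|V_u\|_{H^1}^2}{16\pi}-\int PG(|u|).
\end{equation}
The solutions of \eqref{DP} are the pairs $(u,V_u)$ with $\Phi_P'(u)=0$. We have
\begin{equation}\label{der}
\Phi_P'(u)h=\langle u^+-u^-,h\rangle-\int Q_{P,u}\,u\cdot h,
\qquad Q_{P,u}:=\lm V_u\beta+Pg(|u|),
\end{equation}
and therefore
\begin{equation}\label{id}
\Phi_P(u)-\frac12\Phi_P'(u)u=\frac{\|V_u\|_{H^1}^2}{16\pi}
+\int P\widehat G(|u|).
\end{equation}

\subsection{Technical results}

\begin{Lem}\label{weak}
Let $u_n\wto u$ in $E$ and $P_n\wsto P$ in $\cP$. Then $V_{u_n}\wto V_u$ in
$H^1$, and $\Phi_{P_n}'(u_n)h\to\Phi_P'(u)h$ for each $h\in E$. For $F=G$ and
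$F=\widehat G$, the integrals of $P_nF(|u_n|)$ over any ball converge to that
of $PF(|u|)$. In particular $\int PF(|u|)\le\liminf\int P_nF(|u_n|)$.
\end{Lem}

\begin{proof}
Since $u_n\to u$ in $L^p_{loc}$, the functions $\beta u_n\cdot u_n$,
$g(|u_n|)u_n$ and $F(|u_n|)$ converge in $L^1_{loc}$. The $V_{u_n}$ are bounded
in $H^1$, so testing their equations with $C_c^\infty$ functions gives
$V_{u_n}\wto V_u$. Hence $V_{u_n}\beta u_n$ converges in $L^1_{loc}$ as well.
The claims follow, first for $h\in C_c^\infty$ and then for all $h$, because
$\Phi_{P_n}'(u_n)$ is bounded.
\end{proof}

Let $S^+$ be the unit sphere of $E^+$. For $z\in E\setminus E^-$ put
$E_z=[0,\infty)z+E^-$, and define
\begin{gather*}
J_P(z)=\sup_{E_z}\Phi_P,\qquad\ga(P)=\inf_{z\in S^+}J_P(z),\\
\msn_P=\{u\in E\setminus\{0\}:\ \Phi_P'(u)h=0\text{ for all }h\in\R u+E^-\}.
\end{gather*}
The Nehari-Pankov set $\msn_P$ contains all nontrivial critical points. By
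\eqref{g}, $\Phi_P(tz)=\frac12t^2+o(t^2)$ as $t\to0$ for $z\in S^+$, so
$J_P>0$.

\begin{Lem}\label{half}
Let $\lm\ge0$, $z_n\to z$ in $S^+$ and $P_n\wsto P$ in $\cP$. Suppose
$u_n\in E_{z_n}$ and $\Phi_{P_n}(u_n)\ge0$. Then, along a subsequence,
\[
u_n\wto u\in E_z,\qquad u_n^+\to u^+,\qquad
\limsup\Phi_{P_n}(u_n)\le\Phi_P(u).
\]
\end{Lem}

\begin{proof}
Write $u_n^+=t_nz_n$. By \eqref{Phi} and $(G_2)$,
$\|u_n^-\|^2+2bc_0|u_n|_\sigma^\sigma\le t_n^2$. If $t_n\to\infty$ along a
subsequence, then $u_n/t_n$ is bounded in $E$ and tends to $0$ in $L^\sigma$,
hence weakly in $E$. This contradicts $\langle u_n/t_n,z\rangle\to1$. So $t_n$
and $\|u_n^-\|$ are bounded, and we may assume that $t_n$ converges and $u_n^-$
converges weakly. The three subtracted terms in \eqref{Phi} are lower
semicontinuous along the sequence, by Lemma \ref{weak}.
\end{proof}

Applied to a maximizing sequence, Lemma \ref{half} shows that $J_P(z)$ is
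finite and attained. A maximizer $u$ has $\Phi_P(u)>0$, so $\|u^+\|>\|u^-\|$
and $u\in\msn_P$. Applied to maximizers of $\Phi_{P_n}$ on a fixed $E_z$, the
lemma gives $\limsup J_{P_n}(z)\le J_P(z)$. Thus
\begin{equation}\label{usc}
P_n\wsto P\quad\Longrightarrow\quad\limsup\ga(P_n)\le\ga(P).
\end{equation}
By its definition, $\ga(P)$ is non-increasing in $P$ and unchanged when $P$ is
translated.

Let $K-1$ be the value of $\ga(b)$ for $\lm=0$. By \eqref{Phi},
$\ga(P)\le K-1$ for all $P\in\cP$ and all $\lm$. From now on we fix
\[
0<\lm\le\lm_0:=\big(16\,C_0\sqrt{\pi K}\,\big)^{-1}.
\]
The next lemma is the only place where this restriction is used.

\begin{Lem}\label{key}
There is $\Lambda>0$ such that, whenever $P\in\cP$, $u\in\msn_P$ and
$\Phi_P(u)\le K$,
\begin{itemize}
\item[$(a)$] $u\notin E^-$, and $\Phi_P(w)<\Phi_P(u)$ for all
$w\in E_u\setminus\{u\}$;
\item[$(b)$] $\|u\|\le\Lambda$ and $|u|_p\ge1/\Lambda$.
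\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{id} and \eqref{Ghat}, $\|V_u\|_{H^1}^2\le16\pi K$ and
$\int g(|u|)|u|^2\le C$. The first bound, \eqref{tri} and the choice of $\lm_0$
give
\begin{equation}\label{small}
\lm\Big|\int V_u\,\beta v\cdot w\Big|\le\frac14\|v\|\,\|w\|\qquad(v,w\in E).
\end{equation}

$(a)$ Consider the symmetric bilinear form
\[
B(v,w)=\langle v^+-v^-,w\rangle-\int Q_{P,u}\,v\cdot w .
\]
By \eqref{der}, $B(u,\cdot)=\Phi_P'(u)$, which vanishes on $\R u+E^-$. By
\eqref{small} and $g\ge0$, $B(v,v)\le-\frac34\|v\|^2$ on $E^-$. In particular
$u\notin E^-$. Now freeze the meson field at $V_u$. For every $w\in E$,
\eqref{Phi} and \eqref{energy} give
\begin{align*}
\Phi_P(w)-\Phi_P(u)&\le\cE_P(w,V_u)-\cE_P(u,V_u)\\
&=\frac{B(w,w)-B(u,u)}2
-\int P\int_{|u|}^{|w|}\big(g(s)-g(|u|)\big)s\,ds\,dx .
\end{align*}
Since $g$ is strictly increasing, the inner integral is positive where
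$|w|\ne|u|$. If $w=tu+v$ with $t\ge0$ and $v\in E^-$, then
$B(w,w)-B(u,u)=B(v,v)\le-\frac34\|v\|^2$. So the right-hand side is negative
unless $v=0$ and $|w|=|u|$ a.e., that is, unless $w=u$.

$(b)$ Fix $s_0>0$ with $m\,g(s_0)\le\frac14(a-|\omega|)$. The function
$u^+-u^-=u-2u^-$ has norm $\|u\|$, and $\Phi_P'(u)(u^+-u^-)=0$. With
\eqref{small} this gives
\[
\|u\|^2\le\tfrac14\|u\|^2+\tfrac14\|u\|^2
+m\int_{|u|>s_0}g(|u|)\,|u|\,|u^+-u^-| .
\]
For $s>s_0$ we have $g(s)s\le Cs^{p-1}$, hence $(g(s)s)^{p'}\le Cg(s)s^2$.
H\"older's inequality now yields
\[
\|u\|^{p'}\le C\int_{|u|>s_0}g(|u|)|u|^2\le C'\min\{1,|u|_p^p\}.
\]
Both bounds follow, because $0<|u|_p\le C\|u\|$ and $p>p'$.
\end{proof}

By $(a)$ and $\ga(P)<K$,
\begin{equation}\label{least}
\Phi_P(u)\ge\ga(P)\qquad\text{for all }u\in\msn_P .
\end{equation}
So if some nontrivial critical point has energy $\ga(P)$, the ground states of
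\eqref{DP} are exactly the pairs $(u,V_u)$ given by such points.

\section{Preliminary results}\label{S3}

\subsection{Almost critical points at the min-max level}

Ekeland's principle \cite{Ek} says the following. If $J$ is lower
semicontinuous and bounded below on a complete metric space, and $\eta>0$, then
there is a point $z$ with $J(z)\le\inf J+\eta$ and
$J(\zeta)\ge J(z)-\eta\dist(\zeta,z)$ for all $\zeta$.

\begin{Lem}\label{PS}
For each $P\in\cP$ there are $u_n\in\msn_P$ with $\Phi_P(u_n)\to\ga(P)$ and
$\Phi_P'(u_n)\to0$.
\end{Lem}

\begin{proof}
We omit the index $P$. The function $J$ is lower semicontinuous on $S^+$, being
the supremum of the continuous functions $z\mapsto\Phi(tz+v)$, $t\ge0$,
$v\in E^-$. Let $z_n$ be given by Ekeland's principle with $\eta=1/n$, and let
$u_n$ maximize $\Phi$ on $E_{z_n}$. Then $u_n\in\msn$, $\Phi(u_n)\le K$ and
$\Phi(u_n)\to\ga$. By Lemma \ref{key}, $u_n$ is the only maximizer on
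$E_{z_n}$, and $\|u_n^+\|\ge\|u_n\|/\sqrt2$ is bounded away from $0$.

Fix $n$ and $h\in S^+$. For $0<s<1$, the point
$\zeta_s=(z_n+sh)/\|z_n+sh\|$ satisfies $\|\zeta_s-z_n\|\le2s$. Let
$w_s=t_s(z_n+sh)+v_s$, with $v_s\in E^-$, maximize $\Phi$ on $E_{\zeta_s}$.
Then $\Phi(w_s)\ge J(z_n)-2s/n$. By Lemma \ref{half}, along some sequence
$s\to0$ the $w_s$ converge weakly to a maximizer on $E_{z_n}$, that is, to
$u_n$, and $t_s\to\|u_n^+\|$. Since $w_s-st_sh\in E_{z_n}$, the mean value
theorem gives $\vartheta_s\in(0,1)$ with
\[
-\frac{2s}n\le\Phi(w_s)-\Phi(w_s-st_sh)
=st_s\,\Phi'(w_s-\vartheta_sst_sh)h .
\]
Divide by $s$ and use Lemma \ref{weak}. We get
$\|u_n^+\|\,\Phi'(u_n)h\ge-2/n$ for every $h\in S^+$. As $\Phi'(u_n)$ vanishes
on $E^-$, it follows that $\Phi'(u_n)\to0$.
\end{proof}

\begin{Lem}\label{comp}
Let $P_n\in\cP$ and $u_n\in\msn_{P_n}$ satisfy $\Phi_{P_n}(u_n)\to d<K$ and
$\Phi_{P_n}'(u_n)\to0$. Then there are $y_n\in\Z^3$ such that, along a
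subsequence,
\[
\tilde P_n:=P_n(\cdot+y_n)\wsto P,\qquad
\tilde u_n:=u_n(\cdot+y_n)\wto u\ne0,
\]
where $\Phi_P'(u)=0$ and $\ga(P)\le\Phi_P(u)\le d$. If $\ga(P)=d$, then
$\tilde u_n\to u$ in $L^p$.
\end{Lem}

\begin{proof}
By Lemma \ref{key}$(b)$ and \eqref{cubes}, $u_n$ is bounded in $E$ and there
are $y_n\in\Z^3$ with $\liminf|u_n|_{L^p(\Omega_{y_n})}>0$. So along a
subsequence the two weak limits exist, and $u\ne0$. Lemma \ref{weak} gives
$\Phi_P'(u)=0$. By \eqref{least}, \eqref{id} and Lemma \ref{weak},
\begin{align*}
\ga(P)\le\Phi_P(u)&=\frac{\|V_u\|_{H^1}^2}{16\pi}+\int P\widehat G(|u|)\\
&\le\lim\Big(\frac{\|V_{\tilde u_n}\|_{H^1}^2}{16\pi}
+\int\tilde P_n\widehat G(|\tilde u_n|)\Big)=d .
\end{align*}
Suppose $\ga(P)=d$. Each of the two terms is lower semicontinuous, so each
converges. As the integrals over balls converge too,
\[
\int_{|x|>R}\tilde P_n\widehat G(|\tilde u_n|)\to
\int_{|x|>R}P\widehat G(|u|)\qquad\text{for every }R .
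\]
By \eqref{Ghat}, the tails of $\tilde u_n$ are therefore uniformly small in
$L^\sigma$, and $\tilde u_n\to u$ in $L^\sigma$. The sequence is bounded in
$L^3$ and $\sigma\le p<3$, so it converges in $L^p$.
\end{proof}

\subsection{The limit equation}

\begin{Lem}\label{strict}
For each constant $\mu\in[b,m]$, the functional $\Phi_\mu$ has a nontrivial
critical point with energy $\ga(\mu)$. If $\mu<m$, then $\ga(\mu)>\ga(m)$.
\end{Lem}

\begin{proof}
Lemmas \ref{PS} and \ref{comp}, with $P_n=P=\mu$, give such a critical point
$u$. Let $\mu<m$, and let $w\ne0$ maximize $\Phi_m$ on $E_u$. By Lemma
\ref{key}$(a)$,
$\ga(m)\le\Phi_m(w)<\Phi_\mu(w)\le\Phi_\mu(u)=\ga(\mu)$.
\end{proof}

\subsection{Regularity and decay}

Put $\nu=\sqrt{a^2-\omega^2}$ and fix $\delta\in(0,\nu)$. Since
$H(D-\omega)=-\Delta+\nu^2$, we have
$H^{-1}=(D-\omega)(-\Delta+\nu^2)^{-1}$ on tempered distributions. For
$1<q<\infty$ the operator $(-\Delta+\nu^2)^{-1}$ is bounded from $L^q$ to
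$W^{2,q}$ \cite[Chapter V]{St}, so $H^{-1}$ is bounded from $L^q$ to $W^{1,q}$.
Moreover, $H^{-1}$ is convolution with the matrix function
\[
\cR(x)=(D-\omega)\frac{e^{-\nu|x|}}{4\pi|x|},\qquad
|\cR(x)|\le C\big(|x|^{-2}+|x|^{-1}\big)e^{-\nu|x|}.
\]
As $r'=p/2<3/2$, the function $k(x)=e^{\delta|x|}|\cR(x)|$ belongs to
$L^1\cap L^{r'}$.

\begin{Lem}\label{decay}
Let $P_n\in\cP$, $\Phi_{P_n}'(u_n)=0$ and $u_n\to u$ in $L^p$. Then
$u_n\in W^{1,q}$ for $2\le q<\infty$, $V_{u_n}\in C^2$, and
\[
|u_n(x)|\le Ce^{-\delta|x|}\qquad\text{with $C$ independent of $n$}.
\]
If also $P_n$ converges a.e., then $(u_n,V_{u_n})\to(u,V_u)$ in
$H^1\times H^1$.
\end{Lem}

\begin{proof}
Write $Q_n=Q_{P_n,u_n}$, and choose $\eta>0$ with
$\eta(|k|_1+|k|_{r'})=\frac12$. By \eqref{g},
\[
|Q_n|\le\eta+f_n,\qquad f_n:=\lm|V_{u_n}|+C_\eta|u_n|^{p-2}.
\]
Since $u_n\to u$ in $L^p$, we have $V_{u_n}\to V_u$ in $H^1$, and $f_n$
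converges in $L^r$. Hence there is $R$ such that the sets
$A_n=\{x:|x|\le R,\ f_n(x)\le R\}$ satisfy $|1_{A_n^c}f_n|_r\le\eta$ for all
$n$. The equation $Hu_n=Q_nu_n$, whose right-hand side lies in $L^p+L^{p'}$,
can be written as
\[
u_n=T_nu_n+w_n,\qquad T_nh:=\cR*(1_{A_n^c}Q_nh),\quad
w_n:=\cR*(1_{A_n}Q_nu_n).
\]

Let $X\subset L^p$ be the Banach space with norm
$\|h\|_X=|e^{\delta|x|}h|_\infty$. By the inequalities of Young and H\"older,
\[
\big|k*\big((\eta+1_{A_n^c}f_n)|h|\big)\big|_q
\le\eta\big(|k|_1+|k|_{r'}\big)|h|_q=\tfrac12|h|_q
\qquad\text{for }q=p,\infty .
\]
Since $e^{\delta|x|}\le e^{\delta|x-y|}e^{\delta|y|}$, it follows that $T_n$ has
norm at most $\frac12$ both on $L^p$ and on $X$. On $A_n$ we have $|x|\le R$,
$|Q_n|\le\eta+R$ and $|u_n|^{p-2}\le R$, so $w_n$ is bounded in $X$. Now
$u_n=\sum_{j\ge0}T_n^jw_n$ in $L^p$, and the series converges in $X$ as well.
Thus $\|u_n\|_X\le2\|w_n\|_X\le C$.

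In particular $\beta u_n\cdot u_n$ is bounded in $L^2$, so $V_{u_n}$ is bounded
in $H^2\subset L^\infty$. Therefore
\begin{equation}\label{dom}
|Q_nu_n|\le Ce^{-\delta|x|},
\end{equation}
and $u_n=H^{-1}(Q_nu_n)\in W^{1,q}$ for $2\le q<\infty$. Then
$\beta u_n\cdot u_n$ is H\"older continuous, and $V_{u_n}\in C^2$ by interior
Schauder regularity \cite{GT}.

Finally, let $P_n$ converge a.e. Every subsequence has a further one along
which $Q_nu_n$ converges a.e., hence in $L^2$ by \eqref{dom}. Along it,
$u_n=H^{-1}(Q_nu_n)$ converges in $H^1$, and the limit must be $u$.
\end{proof}

\section{Proof of the main result}\label{S4}

Let $\msl_\vr$ be the set of nontrivial critical points of $\Phi_{W_\vr}$ with
energy $\ga(W_\vr)$. We treat existence, concentration and decay in turn.

\subsection*{Part 1. Existence}

If $x_0\in\msc$, then $W_\vr(\cdot+x_0/\vr)\to m$ pointwise as $\vr\to0$. By
\eqref{usc}, translation invariance and $W_\vr\le m$,
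\begin{equation}\label{levels}
\ga(W_\vr)\to\ga(m)\qquad\text{as }\vr\to0 .
\end{equation}
Fix $\kappa$ with $\limsup_{|x|\to\infty}W(x)<\kappa<m$. By Lemma \ref{strict},
there is $\vr_0>0$ such that $\ga(W_\vr)<\ga(\kappa)$ for $\vr\le\vr_0$.

\begin{Lem}\label{bounded}
In Lemma \ref{comp}, let $P_n=W_{\vr_n}$ with $\vr_n\le\vr_0$, and let
$d<\ga(\kappa)$. Then $\vr_ny_n$ is bounded along the subsequence found there.
\end{Lem}

\begin{proof}
Otherwise $|\vr_ny_n|\to\infty$ along a further subsequence. On each ball we
then have $\tilde P_n(x)=W(\vr_nx+\vr_ny_n)\le\kappa$ for large $n$. So
$P\le\kappa$, and $\ga(\kappa)\le\ga(P)\le d$, a contradiction.
\end{proof}

\begin{Lem}\label{exist}
For $\vr\le\vr_0$, the set $\{(u,V_u):u\in\msl_\vr\}$ is nonempty and compact
in $H^1\times H^1$.
\end{Lem}

\begin{proof}
Let $u_n\in\msn_{W_\vr}$ be any sequence with
$\Phi_{W_\vr}(u_n)\to\ga(W_\vr)$ and $\Phi_{W_\vr}'(u_n)\to0$. Apply Lemma
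\ref{comp}. By Lemma \ref{bounded}, we may assume that $y_n=y$ is constant.
Then $P=W_\vr(\cdot+y)$ and $\ga(P)=d$. So a subsequence of $u_n$ converges in
$L^p$ to an element of $\msl_\vr$.

Taking the sequence of Lemma \ref{PS}, we see that $\msl_\vr\ne\emptyset$.
Taking any sequence in $\msl_\vr$ and using Lemma \ref{decay}, we get the
compactness.
\end{proof}

\subsection*{Part 2. Concentration}

Lemma \ref{decay}, applied to a constant sequence, shows that each
$u\in\msl_\vr$ is continuous and tends to $0$ at infinity. So $|u|$ has a
maximum point.

\begin{Lem}\label{conc}
Let $\vr_n\to0$, $u_n\in\msl_{\vr_n}$, and let $\xi_n$ be a maximum point of
$|u_n|$. Along a subsequence, $\vr_n\xi_n$ tends to a point of $\msc$, the pair
$(u_n,V_{u_n})(\cdot+\xi_n)$ converges in $H^1\times H^1$ to a ground state of
\eqref{limit}, and $|u_n(x)|\le Ce^{-\delta|x-\xi_n|}$ with $C$ independent of
$n$.
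\end{Lem}

\begin{proof}
By \eqref{levels}, Lemma \ref{comp} applies with $P_n=W_{\vr_n}$ and
$d=\ga(m)$. By Lemma \ref{bounded}, we may assume $\vr_ny_n\to x_0$. Since $W$
is continuous, $\tilde P_n\to W(x_0)$ pointwise. So $P$ is the constant
$W(x_0)$, and $\ga(W(x_0))\le\ga(m)$. Lemma \ref{strict} forces $W(x_0)=m$.
Thus $\ga(P)=d$, the pair $(u,V_u)$ is a ground state of \eqref{limit}, and
$\tilde u_n\to u$ in $L^p$. By Lemma \ref{decay},
\[
(\tilde u_n,V_{\tilde u_n})\to(u,V_u)\ \text{ in }H^1\times H^1,\qquad
|\tilde u_n(x)|\le Ce^{-\delta|x|}.
\]
As $u\ne0$, the maxima $|\tilde u_n(\xi_n-y_n)|$ stay away from $0$. So
$\xi_n-y_n$ is bounded, and we may assume that it converges. Replacing $y_n$ by
$\xi_n$ then only translates the limit and changes $C$, and
$\vr_n\xi_n\to x_0\in\msc$.
\end{proof}

\subsection*{Part 3. Exponential decay}

\begin{Prop}\label{exp}
There is $C>0$ such that $|u(x)|\le Ce^{-\delta|x-\xi|}$ for all small $\vr$,
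all $u\in\msl_\vr$ and all maximum points $\xi$ of $|u|$.
\end{Prop}

\begin{proof}
Otherwise there are $\vr_n\to0$, $u_n\in\msl_{\vr_n}$ and maximum points
$\xi_n$ with $\sup_xe^{\delta|x-\xi_n|}|u_n(x)|\to\infty$. This contradicts
Lemma \ref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vr\le\vr_0$. By Lemma \ref{exist} and \eqref{least}, ground states of
\eqref{D} exist, and they are exactly the pairs
$\big(u(x/\vr),V_u(x/\vr)\big)$ with $u\in\msl_\vr$. Their regularity is given
by Lemma \ref{decay} and their compactness by Lemma \ref{exist}. This proves
parts 1 and 2.

The maximum points of $|\varphi_\vr|$ are the points $x_\vr=\vr\xi$, where
$\xi$ is a maximum point of $|u|$. Lemma \ref{conc} applies to every sequence
$\vr_n\to0$, which gives 3$(i)$. Since $\delta\in(0,\nu)$ was arbitrary,
Proposition \ref{exp} gives 3$(ii)$.
\end{proof}

\end{document}
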